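\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}

\begin{document}

\title{Ordinary characters for exotic fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robinson's alternating sum $\m(\F,\alpha,d)$ is expected to count the irreducible characters of defect $d$ in a block. It is defined for every saturated fusion system $\F$ with a compatible family $\alpha$, and for the Benson--Solomon systems Semeraro showed that it counts characters of a spets. For an arbitrary exotic system it is not known to be non-negative, although Kessar, Linckelmann, Lynd and Semeraro conjecture that it is. We prove their conjecture for all fusion systems on a $p$-group which has maximal class or an abelian subgroup of index $p$, and for the Clelland--Parker systems. For $d\le 3$ we prove it for all saturated fusion systems. The prime and the compatible family are arbitrary. For these families the proof replaces the alternating sum by an explicit set of characters, and when there is an abelian subgroup of index $p$ this set has a Jordan decomposition like that of a spets. The general conjecture remains open.
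\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. A block of a finite group determines a saturated fusion system $\F$ on its defect group, together with a family $\alpha$ of K\"ulshammer--Puig classes. Robinson's Ordinary Weight Conjecture \cite{Ro96} says that the number of its characters of defect $d$ is an integer $\m(\F,\alpha,d)$ built from these data. Kessar, Linckelmann, Lynd and Semeraro \cite{KLLS19} proposed to study this integer for all pairs $(\F,\alpha)$, including those which come from no block. It is then unclear whether there is anything for it to count.

Semeraro \cite{Se19} gave an answer for the Benson--Solomon systems $\Sol(q)$, using the unipotent characters of the spets $G_{24}$. Kessar, Malle and Semeraro \cite{KMS} extended this point of view to other $p$-compact groups, and treated in particular the Aguad\'e groups. Many exotic systems, however, have no reflection group behind them. Among these, the conjectures of \cite{KLLS19} have been tested by direct calculation on extraspecial groups of order $p^3$ \cite{KLLS25} and on Sylow $p$-subgroups of $G_2(p)$ \cite{KSST}.

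The $p$-groups in these last two papers, and those of the Aguad\'e systems, have maximal class. We prove that $\m(\F,\alpha,d)\ge 0$ on every $p$-group of maximal class and on every $p$-group with an abelian subgroup of index $p$. This covers the exotic systems of \cite{RV04,DRV07,Ol14,COS17,OR20,PSt15,PS18,GP25}, and our method also handles those of \cite{CP10}. The main point is that the small essential subgroups responsible for these examples make no negative contribution, and the abelian ones make no contribution at all. We do not prove non-negativity for all saturated fusion systems, except when $d\le 3$.

\section{Main results}\label{s:main}

We follow \cite{AKO} for the language of fusion systems. Let $H$ be a finite group, let $\alpha\in H^2(H,k^\times)$, and let $X$ be a finite $H$-set. Write $z(\cdot)$ for the number of isomorphism classes of projective simple modules of an algebra, and put
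\[
\z(H,X):=\sum_{x\in X/H} z(k_\alpha H_x),\qquad
\w(H,X):=\sum_{\sigma}(-1)^{|\sigma|}\,\z(H_\sigma,X).
\]
Here subscripts denote stabilizers, $\sigma$ runs over the $H$-classes of chains $1=R_0<\dots<R_m$ of $p$-subgroups with each $R_i$ normal in $R_m$, and $|\sigma|=m$.

Throughout, $\F$ is a saturated fusion system on a finite $p$-group $S$, and $\alpha=(\alpha_P)$ is an $\F$-compatible family \cite[Section 4]{KLLS19}. Thus there is a class $\alpha_P\in H^2(\Out_\F(P),k^\times)$ for each centric subgroup $P$. These classes are preserved by $\F$-isomorphisms, and those attached to the members of a chain have the same pullback to the $\F$-automorphism group of the chain. A character $\mu\in\Irr(G)$ of a finite group $G$ has \emph{defect} $d(\mu)=v_p(|G|/\mu(1))$, and $\Irr^d(G)$ is the set of those of defect $d$. Using the class $\alpha_P$, set
\[
\w_P(d):=\w(\Out_\F(P),\Irr^d(P)),\qquad \m(\F,\alpha,d):=\sum_P\w_P(d),
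\]
where $P$ runs over the $\F$-classes of centric subgroups.

\begin{Conj}[{\cite[Conjecture 2.5]{KLLS19}}]\label{c:pos}
We have $\m(\F,\alpha,d)\ge 0$ for every $d$.
\end{Conj}

\begin{Thm}\label{t:main}
Conjecture \ref{c:pos} holds, for every compatible family, in each of the following cases:
\begin{itemize}
\item[(1)] $S$ has an abelian subgroup of index $p$;
\item[(2)] $S$ has maximal class;
\item[(3)] $\F$ is a Clelland--Parker system.
\end{itemize}
\end{Thm}

For small defects no assumption on $S$ is needed.

\begin{Thm}\label{t:small}
For every saturated fusion system $\F$, every compatible family $\alpha$ and every $d\le 3$, we have $\m(\F,\alpha,d)\ge 0$.
\end{Thm}

To say what is being counted we need two definitions. The first widens Grazian's notion of a pearl \cite{Gr18}, which is an essential subgroup that is elementary abelian of order $p^2$ or non-abelian of order $p^3$.

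\begin{Def}
A centric subgroup $E$ is a \emph{pearl} if the following hold:
\begin{itemize}
\item[(1)] $K:=O^{p'}(\Out_\F(E))\cong\SL_2(q)$, where $q$ is a power of $p$ which is odd or equal to $2$;
\item[(2)] there is an $\Aut_\F(E)$-invariant subgroup $C\le Z(E)$, centralized by $K$, such that $E/C$ is a natural module for $K$.
\end{itemize}
\end{Def}

\begin{Def}
An $\Aut_\F(S)$-invariant centric subgroup $Q\le S$ is a \emph{base} for $\F$ if distinct Sylow $p$-subgroups of $\Out_\F(Q)$ intersect trivially, and every centric radical subgroup is $S$, an $\F$-conjugate of $Q$, or a pearl. We allow $Q=S$.
\end{Def}

Suppose that $Q$ is a base. Consider triples $(P,\mu,M)$ with $P$ centric, $\mu\in\Irr(P)$, and $M$ a projective simple $k_\alpha\Out_\F(P)_\mu$-module. Take one pair $(P,\mu)$ from each $\F$-class, and take $M$ up to isomorphism. Let $\Irr(\F,\alpha)$ be the set of these triples which have one of the following types:
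\begin{itemize}
\item[(I)] $P=S$ and $\mu$ is not induced from $Q$;
\item[(II)] $P=Q$;
\item[(III)] $P$ is a pearl not conjugate to $Q$, and $\mu(1)>1$.
\end{itemize}
The \emph{defect} of a triple is $d(\mu)$.

\begin{Thm}\label{t:formula}
If $\F$ has a base, then $\m(\F,\alpha,d)$ is the number of elements of $\Irr(\F,\alpha)$ of defect $d$.
\end{Thm}

In most of our examples the first two types can be read as characters of a finite group. Let $L$ be a model for $N_\F(Q)$ \cite[Theorem I.4.9]{AKO}. This group has Sylow $p$-subgroup $S$, and $L/Q\cong\Out_\F(Q)$.

\begin{Thm}\label{t:group}
If $Q$ is a base of index at most $p$ in $S$, then $\m(\F,0,d)$ is the sum of $|\Irr^d(L)|$ and the number of triples of type {\rm(III)} and defect $d$. In particular, if all pearls are abelian then $\m(\F,0,d)=|\Irr^d(L)|$ for every $d$.
\end{Thm}

By \cite[Corollary 1.3]{KLLS19}, Alperin's weight conjecture implies that a block realizing $(\F,\alpha)$ has $\sum_d\m(\F,\alpha,d)$ irreducible characters. The proof of that conjecture in the preprint \cite{Op26} therefore shows that such a block has exactly $|\Irr(\F,\alpha)|$ characters whenever $\F$ has a base. None of our proofs uses \cite{Op26}.

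\subsection*{Structure of the paper}
Section \ref{s:rad} shows that the systems in Theorem \ref{t:main} have a base, apart from one configuration on the Sylow $p$-subgroup of $G_2(p)$. Section \ref{s:char} evaluates the terms $\w_P(d)$ and proves Theorem \ref{t:formula}. Theorems \ref{t:main} and \ref{t:small} are proved in Section \ref{s:ver}. Section \ref{s:jordan} contains the proof of Theorem \ref{t:group} and the comparison with spetses.

\section{Locating the centric radical subgroups}\label{s:rad}

We use three standard facts. In the first two, $P$ is centric and radical.
\begin{itemize}
\item[(R1)] If $Y\le N_S(P)$ and $\Aut_Y(P)$ lies in a normal $p$-subgroup of $\Aut_\F(P)$, then $Y\le P$.
\item[(R2)] The elements of $\Aut_\F(P)$ acting trivially on all factors of an $\Aut_\F(P)$-invariant series of $P$ form a normal $p$-subgroup. They are therefore inner.
\item[(R3)] If $H\le\GL_2(p)$ has order divisible by $p$ and $O_p(H)=1$, then $O^{p'}(H)=\SL_2(p)$.
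\end{itemize}

\begin{Lem}\label{l:gen}
Let $Q\le S$ be $\Aut_\F(S)$-invariant. Suppose that $\F$ is generated by the $\F$-automorphisms of $S$, of $Q$, and of the members of a set $\mathcal P$ of subgroups. Suppose also that no proper subgroup of a member of $\mathcal P$ is centric radical. Then each centric radical subgroup is $S$, is $Q$, or is conjugate to a member of $\mathcal P$.
\end{Lem}

\begin{proof}
Let $P$ be centric radical and not conjugate to a member of $\mathcal P$. Then no conjugate of $P$ lies in such a member, so every $\F$-automorphism of $P$ is a composite of restrictions of automorphisms of $S$ and $Q$. Put $Y=Q$ if $P\le Q$, and $Y=S$ otherwise. Every $\F$-automorphism of $P$ extends to an automorphism of $Y$, so $\Aut_Y(P)$ is normal in $\Aut_\F(P)$. By (R1), $N_Y(P)=P$, and hence $P=Y$.
\end{proof}

For odd $p$, the essential subgroups in the next proposition were determined by Oliver \cite{Ol14}. We give an argument valid for all primes.

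\begin{Prop}\label{p:ab}
Suppose that $S$ is non-abelian and has an abelian subgroup $A$ of index $p$. If $A$ is the only such subgroup then it is a base. Otherwise $S$ is a base.
\end{Prop}

\begin{proof}
Let $E\ne A$ be essential. We show that $E$ is a pearl with no proper centric subgroup. This suffices, by Alperin's fusion theorem and Lemma \ref{l:gen}, since if there are two choices for $A$ then every essential subgroup differs from one of them.

Put $Z=Z(S)$, $A_0=A\cap E$, $H=\Out_\F(E)$ and $K=O^{p'}(H)$. Since $E$ is centric, $E\not\le A$. Thus $S=AE$ and $A_0<A$. Also $C_A(x)=Z$ for each $x\in E\setminus A$. The group $N_A(E)$ is not contained in $E$, and it centralizes $A_0$ and $E/A_0$. By (R1) and (R2), $A_0$ is not $\Aut_\F(E)$-invariant.

Suppose that $E$ is non-abelian. It has two abelian subgroups of index $p$, so $Z(E)\le A_0$ and $E/Z(E)\cong C_p\times C_p$. Hence $Z(E)=Z$. As $K$ is generated by the conjugates of $\Out_S(E)$, it centralizes $Z$. By (R2) and (R3) it acts faithfully on $E/Z$ as $\SL_2(p)$, so $E$ is a pearl. A proper centric subgroup of $E$ would contain $Z$ and so be conjugate into $A_0$. This is impossible, as $A_0$ is centralized by $A$.

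Suppose now that $E$ is abelian. Then it has no proper centric subgroup, and $A_0=Z$. For each Sylow $p$-subgroup $U_i$ of $H$, the group $C_i:=C_E(U_i)$ has index $p$ in $E$ and contains $[E,U_i]$. For $x\in E\setminus C_i$, the map $u\mapsto[x,u]$ is an isomorphism $U_i\to[E,U_i]$, and $[E,u]=\langle[x,u]\rangle$. We claim that
\begin{equation}\label{e:tv}
u\in U_i\ \text{ and }\ [E,u]\le C_j\quad\Longrightarrow\quad u\in U_j.
\end{equation}
Indeed, $\langle u,U_j\rangle$ then acts trivially on the factors of $1\le[E,u]\le[E,u][E,U_j]\le E$, so it is a $p$-group.

Since $H$ has a strongly $p$-embedded subgroup, we can choose $U_1,U_2$ with $U_1\cap U_2=1$. By \eqref{e:tv}, $[E,U_1]\cap C_2=[E,U_2]\cap C_1=1$. Hence the Sylow subgroups have order $p$, and $E=V\times C$ with $V=[E,U_1]\times[E,U_2]$ and $C=C_1\cap C_2$. The group $K_0=\langle U_1,U_2\rangle$ centralizes $C$ and acts on $V$ as $\SL_2(p)$. For any Sylow subgroup $U_j$, the group $C_j\cap V$ is non-trivial, so it contains $[E,u]$ for some $u\in K_0$ of order $p$. By \eqref{e:tv}, $U_j=\langle u\rangle$. Thus $K=K_0$ and $C=C_E(K)$, so $E$ is a pearl.
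\end{proof}

Now let $S$ have maximal class and order at least $p^4$. It has characteristic subgroups of index $p$
\[
Q_1=C_S(\gamma_2(S)/\gamma_4(S)),\qquad Q_2=C_S(Z_2(S)),
\]
which may coincide. We need the following consequence of the work of Grazian and Parker.

\begin{Thm}[{\cite[Theorems B and D]{GP25}}]\label{t:gp}
An essential subgroup other than $Q_1$ and $Q_2$ is elementary abelian of order $p^2$ or non-abelian of order $p^3$. If $Q_1$ and $Q_2$ are distinct and both essential, then $p\ge5$ and $S$ is isomorphic to a Sylow $p$-subgroup of $G_2(p)$.
\end{Thm}

In the latter case $|S|=p^6$, and $Q_1$ is extraspecial of exponent $p$ with centre $Z(S)$. The group $Q_2$ has centre of order $p^2$, and $[Q_2,Q_2]=\Phi(Q_2)$ has index $p^2$ in $Q_2$. See \cite{PS18} for these facts.

\begin{Prop}\label{p:max}
Let $S$ have maximal class and order at least $p^4$.
\begin{itemize}
\item[(1)] Unless $Q_1$ and $Q_2$ are distinct and both essential, $\F$ has a base of index at most $p$.
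\item[(2)] In the remaining case, a centric radical subgroup $P\notin\{S,Q_1,Q_2\}$ is a pearl, or is elementary abelian of order $p^3$ with $\SL_3(p)\le\Aut_\F(P)$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $E\notin\{Q_1,Q_2\}$ be essential. It is a pearl by Theorem \ref{t:gp}, (R2) and (R3). We check that it has no proper centric subgroup, which is clear if $E$ is abelian. Otherwise $E$ contains a subgroup $P$ of order $p^2$ which is normal in $N_S(E)$. As $|N_S(E)|\ge p^4$, we have $|C_S(P)|\ge p^3$. All maximal subgroups of $E$ are $\F$-conjugate to $P$, so none is centric. Part (1) now follows from Lemma \ref{l:gen}: take for $Q$ whichever of $Q_1,Q_2$ is essential, or $S$ if neither is.

For (2), let $P$ not be a pearl. Some conjugate of $P$ lies in $Q_1$ or $Q_2$, since otherwise all its $\F$-automorphisms would extend to $S$ and (R1) would give $P=S$. By Alperin's theorem, neither $Q_i$ has an $\F$-conjugate other than itself, so the inclusion is proper. By (R3), $\Aut_\F(Q_2)$ is transitive on the maximal subgroups of $Q_2$, and one of these is $Q_1\cap Q_2$. We may therefore assume that $P<Q_1$.

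Put $Z=Z(S)$. Then $Q_1$ normalizes $P$ and centralizes $Z$ and $P/Z$. By (R1) and (R2), $Z$ is not $\Aut_\F(P)$-invariant. In particular $[P,P]\ne Z$, so $P$ is a maximal abelian subgroup of $Q_1$. It is elementary abelian of order $p^3$, and $\Aut_{Q_1}(P)$ contains all transvections with centre $Z$.

Let $Y$ be generated by the $\Aut_\F(P)$-conjugates of $Z$. If $Y<P$, a transvection with centre $Z$ and axis containing $Y$ contradicts (R2). So three conjugates of $Z$ span $P$. With respect to a basis chosen from them, $\Aut_\F(P)$ contains all elementary matrices.
\end{proof}

Finally we recall the systems of \cite{CP10}. Let $p$ be odd, let $q$ be a power of $p$, and let $2\le n\le p-1$. Let $A$ be the $\SL_2(q)$-module of binary forms of degree $n$ over $\mathbb F_q$, let $U$ be a Sylow $p$-subgroup of $\SL_2(q)$, and put $S=A\rtimes U$. Write $Z=Z(S)=C_A(U)$ and $Y/Z=C_{A/Z}(U)$. A Clelland--Parker system is generated by automorphisms of $S$, of $A$, and of a pearl $E$, which is either $ZU$ or $YU$. The subgroup $A$ is $\Aut_\F(S)$-invariant, and $O^{p'}(\Aut_\F(A))$ is the image of $\SL_2(q)$.

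\begin{Prop}\label{p:cp}
In a Clelland--Parker system, $A$ is a base.
\end{Prop}

\begin{proof}
By Lemma \ref{l:gen} it is enough to show that a centric radical subgroup $P\le E$ equals $E$. This is clear for the abelian group $ZU$, so let $E=YU$ and suppose that $P<E$. Since $|P|<|A|$ and $P$ is centric, no conjugate of $P$ lies in $A$.

Each non-trivial element of $U$ acts on $A$ with a single Jordan block over $\mathbb F_q$. As $E/Z$ is abelian and $S=AE$, it follows that
\[
E=\{y\in S\mid[x,y]\in Z\}\qquad\text{for every }x\in E\setminus A.
\]
So a subgroup not contained in $A$ lies in at most one $\Aut_\F(S)$-conjugate of $E$.

Write $\varphi\in\Aut_\F(P)$ as a composite of restrictions of generators. Automorphisms of $A$ do not occur. By induction, each partial composite extends to an isomorphism from $E$ onto the unique $\Aut_\F(S)$-conjugate of $E$ containing the image of $P$. Hence $\varphi$ extends to an automorphism of $E$. Now (R1) gives $N_E(P)=P$, a contradiction.
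\end{proof}

\section{Contributions of centric radical subgroups}\label{s:char}

A normal $p$-subgroup acts trivially on the simple modules of a twisted group algebra over $k$. So $z(k_\alpha H)=0$ when $O_p(H)\ne1$, and inflation along a surjection whose kernel is a $p$-group preserves the number of simple modules.

The usual pairing of chains gives $\w(H,X)=0$ when $O_p(H)\ne 1$. In particular only centric radical subgroups contribute to $\m(\F,\alpha,d)$ \cite[Lemma 7.5]{KLLS19}. By \cite[Proposition 3.3]{KR89}, the sum defining $\w(H,X)$ may instead be taken over the chains $1<R_1<\dots<R_m$ with $R_i=O_p(N_H(R_i))$ for all $i\geq 1$. If the Sylow $p$-subgroups of $H$ are non-trivial and intersect trivially, they are the only non-trivial subgroups of this kind. Writing $U$ for one of them, we then have
\begin{equation}\label{e:ti}
\w(H,X)=\z(H,X)-\z(B,X),\qquad B=N_H(U).
\end{equation}
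Only points of $X$ with trivial stabilizer in $U$ contribute to $\z(B,X)$.

Our first cancellation is the Clifford-theoretic one underlying Robinson's formula \cite{Ro96}.

\begin{Prop}\label{p:SQ}
Let $Q<S$ be centric and $\Aut_\F(S)$-invariant, and suppose that distinct Sylow $p$-subgroups of $\Out_\F(Q)$ intersect trivially. Let $X_0$ be the set of characters in $\Irr^d(S)$ which are not induced from $Q$. Then
\[
\w_S(d)+\w_Q(d)=\z(\Out_\F(S),X_0)+\z(\Out_\F(Q),\Irr^d(Q)).
\]
\end{Prop}

\begin{proof}
Use \eqref{e:ti} with $H=\Out_\F(Q)$ and $U=\Out_S(Q)\cong S/Q$. As $\Out_\F(S)$ is a $p'$-group, we must prove that
\[
\z(B,\Irr^d(Q))=\z(\Out_\F(S),\Irr^d(S)\setminus X_0).
\]
A character $\mu\in\Irr^d(Q)$ has $U_\mu=1$ exactly when $\chi=\mu^S$ is irreducible. Induction is a bijection from the $U$-orbits of such characters onto $\Irr^d(S)\setminus X_0$. By the extension axiom, restriction maps $\Aut_\F(S)$ onto $B$, and the kernel is a $p$-group because $Q$ is centric. So $B$-orbits correspond to $\Out_\F(S)$-orbits.

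Let $\Gamma$ be the stabilizer of $\mu$ in $\Aut_\F(S)$. It maps onto $B_\mu$, and by the Frattini argument onto $\Out_\F(S)_\chi$. Both images are $p'$-groups and both kernels are $p$-groups. By compatibility, $\alpha_Q$ and $\alpha_S$ have the same pullback to $\Gamma$. Hence $z(k_\alpha B_\mu)$ and $z(k_\alpha\Out_\F(S)_\chi)$ both equal the number of simple $k_\alpha\Gamma$-modules.
\end{proof}

In the next lemma the Steinberg module at the zero vector cancels an orbit of non-zero vectors. This is a twisted, small rank form of the reduction through affine groups that Olsson and Uno used for $\GL_n(q)$ \cite{OU96}.

\begin{Lem}\label{l:nat}
Let $H$ act linearly on a finite $\mathbb F_p$-space $V$, and let $\alpha\in H^2(H,k^\times)$. Then $\w(H,V)=0$ in each of the following cases:
\begin{itemize}
\item[(1)] $K=O^{p'}(H)\cong\SL_2(q)$ for a power $q$ of $p$, and $V$ is a natural $K$-module;
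\item[(2)] $p$ is odd, $V=\mathbb F_p^3$ and $\SL_3(p)\le H\le\GL_3(p)$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) For $v\ne0$, the group $K_v$ is a Sylow $p$-subgroup of $K$ and is normal in $H_v$. Thus $\z(H,V)=z(k_\alpha H)$. With $U$ and $B$ as in \eqref{e:ti}, the group $B\cap K$ has order $q^2-q$ and acts freely, hence regularly, on $V\setminus C_V(U)$. For $v$ in this set we obtain $\z(B,V)=z(k_\alpha B_v)$. Since $H=KB$, the $p'$-group $B_v$ is a complement to $K$ in $H$.

We have $H^1(K,k^\times)=0$, as $K$ is generated by $p$-elements. We have $H^2(K,k^\times)=0$, as the Sylow subgroups of $K$ for primes other than $p$ are cyclic or generalized quaternion. Therefore $\alpha$ is inflated from a class $\beta$ of $H/K$, which corresponds to the restriction of $\alpha$ to $B_v$.

The only projective simple $kK$-module is the Steinberg module $\mathrm{St}$. It is the sum-zero submodule of the permutation module on the Sylow $p$-subgroups of $K$, so it extends to $H$. Since $|H:K|$ is prime to $p$, a simple $k_\alpha H$-module is projective exactly when it lies over $\mathrm{St}$. By Clifford theory these modules are the $\mathrm{St}\otimes M$, one for each simple $k_\beta(H/K)$-module $M$. Hence $z(k_\alpha H)=z(k_\alpha B_v)$, and \eqref{e:ti} gives the result.

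(2) The perfect group $\SL_3(p)$ has trivial Schur multiplier and $H/\SL_3(p)$ is cyclic, say of order $r$. So $\alpha=0$. Let $H_1$ and $H_2$ be the stabilizers of a line and of a plane containing it. The non-trivial radical $p$-subgroups of $H$ are the unipotent radicals of its proper parabolic subgroups, so
\[
\w(H,V)=\z(H,V)-\z(H_1,V)-\z(H_2,V)+\z(H_1\cap H_2,V).
\]
Only the zero vector contributes to the first term, and it gives $z(kH)=r$. A vector contributes to one of the other terms only if it lies in a regular orbit of the unipotent radical. There is no such orbit for $H_1$ or $H_1\cap H_2$. For $H_2$, the vectors in question are those outside the plane. They form one $H_2$-orbit, whose stabilizer is the subgroup of $\GL_2(p)$ containing $\SL_2(p)$ with index $r$. Hence $\z(H_2,V)=r$.
\end{proof}

\begin{Prop}\label{p:pearl}
Let $E$ be a pearl, and let $X_1$ be the set of non-linear characters in $\Irr^d(E)$. Then
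\[
\w_E(d)=\z(\Out_\F(E),X_1)\ge0.
\]
In particular $\w_E(d)=0$ for all $d$ if $E$ is abelian.
\end{Prop}

\begin{proof}
Put $H=\Out_\F(E)$, let $K$, $C$ and $q$ be as in the definition of a pearl, and let $U$ and $B$ be as in \eqref{e:ti}. For $\lambda\in\Irr(C)$, let $X_\lambda$ be the set of irreducible characters of $E$ over $\lambda$. Since $K$ fixes $\lambda$ and $H=KB$, the groups $H$ and $B$ have the same orbits on $\Irr(C)$. By \eqref{e:ti}, the characters over the orbit of $\lambda$ contribute $\w(H_\lambda,X_\lambda)$ in total.

The pairing $(x,y)\mapsto\lambda([x,y])$ on $E/C$ is $K$-invariant. As $K$ is transitive on the non-trivial elements of $E/C$, the pairing is non-degenerate or trivial.

In the first case $X_\lambda$ consists of a single character $\mu$, of degree $q$. It is fixed by $U$, so $\w(H_\lambda,X_\lambda)=z(k_\alpha H_\mu)$.

In the second case $X_\lambda$ consists of $q^2$ linear characters, which are permuted regularly by $V=\Irr(E/C)$. The module $V$ is again natural for $K$. Let $N=Z(K)$ if $q$ is odd, and $N=O_3(K)$ if $q=2$. This is a normal $p'$-subgroup of $H$ with $C_V(N)=1$. By coprime action it fixes exactly one member of $X_\lambda$, which is then fixed by $H_\lambda$. So $X_\lambda\cong V$ as $H_\lambda$-sets, and $\w(H_\lambda,X_\lambda)=0$ by Lemma \ref{l:nat}(1).

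In each case all members of $X_\lambda$ have the same defect. Summing over the orbits of those $\lambda$ for which this defect is $d$ proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:formula}]
Only $S$, $Q$ and the pearls contribute to $\m(\F,\alpha,d)$. If $Q=S$, there are no triples of type (I), and $\w_S(d)$ counts those of type (II). If $Q<S$, Proposition \ref{p:SQ} shows that $\w_S(d)+\w_Q(d)$ counts those of types (I) and (II). By Proposition \ref{p:pearl}, the remaining terms count those of type (III).
\end{proof}

\section{Verification of non-negativity}\label{s:ver}

\begin{proof}[Proof of Theorem \ref{t:main}]
An abelian group $S$ is itself a base, and a non-abelian group of order $p^3$ has an abelian subgroup of index $p$. So Theorem \ref{t:formula} and Propositions \ref{p:ab}, \ref{p:max} and \ref{p:cp} leave only the situation of Proposition \ref{p:max}(2). There Lemma \ref{l:nat}(2) gives
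\[
\m(\F,\alpha,d)=\w_S(d)+\w_{Q_1}(d)+\w_{Q_2}(d)+\sum_E\w_E(d),
\]
where $E$ runs over the classes of pearls. The last sum is non-negative by Proposition \ref{p:pearl}.

The characters of $Q_1$ have defect $5$ or $3$. Those of $Q_2$ have defect $5$ or $4$, because $|Q_2:Z(Q_2)|=p^3$. The group $\Out_\F(Q_2)$ acts faithfully on $Q_2/\Phi(Q_2)$ and contains $\SL_2(p)$. Since $\Irr^5(Q_2)=\Irr(Q_2/\Phi(Q_2))$, Lemma \ref{l:nat}(1) gives $\w_{Q_2}(5)=0$.

Thus $\w_{Q_2}(d)=0$ for $d\ne4$, while $\w_{Q_1}(4)=0$. We finish by applying Proposition \ref{p:SQ} to $Q_1$ when $d\ne4$, and to $Q_2$ when $d=4$.
\end{proof}

Theorem \ref{t:small} follows from Theorem \ref{t:main}(1) and the next result.

\begin{Prop}
If $d\le3$ and $\w_P(d)<0$ for some centric subgroup $P$, then $P$ is abelian of index $p$ in $S$.
\end{Prop}

\begin{proof}
The subgroup $P$ is radical, and we may take it to be fully normalized. Put $H=\Out_\F(P)$, $K=O^{p'}(H)$, $U=\Out_S(P)$ and $X=\Irr^d(P)$.

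If $K$ acted trivially on $X$, only the trivial chain would contribute to $\w(H,X)$, which would then be non-negative. So $K$ moves some $\mu\in X$. In particular $K\ne1$, and by (R2) the group $P$ has no characteristic series with all factors of order $p$. By Proposition \ref{p:pearl}, $P$ is not a pearl. Finally, $\mu(1)^2\le|P:Z(P)|$ gives
\[
|P|\,|Z(P)|\le p^{2d}\le p^6.
\]

\smallskip\noindent\emph{Case 1: $|P|=p^5$.}
Then $|Z(P)|=p$ and $\mu(1)^2=|P:Z(P)|$. So $\mu$ is determined by its central character, which is fixed by $K$. This is a contradiction.

\smallskip\noindent\emph{Case 2: $|P|=p^4$.}
Here $P$ is non-abelian and $d=3$. Put $Z=Z(P)$. The group $P$ does not have maximal class, as otherwise $1<Z<P'<C_P(P')<P$ would be a characteristic series of the excluded kind. So $|Z|=p^2$ and $|P'|=p$. We can identify $X$ with the set of characters of $Z$ which are non-trivial on $P'$.

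By (R2), $H$ embeds in $\GL(P/Z)\times\Aut(Z/P')$, where the action on $P'$ is by the determinant. By (R3), $K=\SL_2(p)$. Since $K$ centralizes $P'$ and $Z/P'$, and $P$ is not a pearl, $K$ induces a group of order $p$ on $Z$. Hence $p\le3$, the group $N=C_K(Z)$ is $C_3$ or $Q_8$, and $U$ acts freely on $X$.

With $B=N_H(U)$ we have $H=NB$, so $H$ and $B$ have the same orbits on $X$. For $\nu\in X$, the stabilizer $H_\nu$ is a $p'$-group which contains $N$ and centralizes $P'$. Therefore
\[
H_\nu=N\times D,\qquad B_\nu=N_N(U)\times D,
\]
for some $D\le\Aut(Z/P')$. If $p=2$, these groups have orders $3$ and $1$, and their twisted algebras have $3$ and $1$ simple modules. If $p=3$, then $|B_\nu|=2|D|\le4$, and $k_\alpha N\cong kQ_8$ has five simple modules. When $|D|=2$, the group $D$ fixes at least one of these, so by Clifford theory $k_\alpha H_\nu$ has at least four simple modules. In all cases $z(k_\alpha H_\nu)\ge z(k_\alpha B_\nu)$. By \eqref{e:ti}, $\w_P(d)\ge0$, again a contradiction.

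\smallskip\noindent\emph{Case 3: $|P|\le p^3$.}
If $P$ were non-abelian, or elementary abelian of order $p^2$, it would be a pearl by (R2) and (R3). Cyclic groups and $C_{p^2}\times C_p$ have characteristic series of the excluded kind. So $P$ is elementary abelian of order $p^3$.

Suppose that $H$ contains a transvection, and let $T$ be the subgroup generated by all its transvections. Then $T$ is normal in $H$, so $O_p(T)=1$.

If $T$ is reducible, it acts faithfully as $\SL_2(p)$ on a composition factor of dimension two. The group $N=O_{p'}(T)$ then gives an $H$-invariant decomposition $P=[P,N]\times C_P(N)$, which shows that $P$ is a pearl.

So $T$ is irreducible, and hence $T=\SL_3(p)$. For odd $p$ this follows from McLaughlin's theorem that an irreducible group over $\mathbb F_p$ generated by transvections is special linear or symplectic \cite{Mc67}. For $p=2$ it holds because the proper irreducible subgroups of $\GL_3(2)$ have odd order. Lemma \ref{l:nat}(2) now gives $\w_P(d)=0$ for odd $p$. Its proof also applies to $H=\SL_3(2)$, where $H^2(H,k^\times)=0$ because the Sylow subgroups of odd order are cyclic. This is a contradiction.

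Therefore $U$ contains no transvection. Every subgroup of order $p^2$ in a Sylow $p$-subgroup of $\GL_3(p)$ contains one, so $|U|=p$ and a generator of $U$ has a single Jordan block. Then $N_S(P)$ has order $p^4$ and centre of order $p$, so $P$ is its only abelian subgroup of index $p$. Consequently $N_S(P)$ is self-normalizing in $S$, and equals $S$.
\end{proof}

\section{A Jordan decomposition for exotic fusion systems}\label{s:jordan}

\subsection{Comparison with a finite group}

\begin{proof}[Proof of Theorem \ref{t:group}]
We have $N_L(S)/S\cong\Out_\F(S)$, a $p'$-group. So each $\chi\in\Irr(S)$ extends to its stabilizer in $N_L(S)$. The characters of $N_L(S)$ over $\chi$ have defect $d(\chi)$, and they correspond to the simple $k\Out_\F(S)_\chi$-modules. With Theorem \ref{t:formula}, this settles the case $Q=S$.

Let $|S:Q|=p$, and put $H=L/Q$, $U=S/Q$ and $B=N_H(U)$. A character $\mu\in\Irr(Q)$ extends to the preimage of each Sylow subgroup of $H_\mu$, since that subgroup is cyclic or of order prime to $p$. So $\mu$ extends to $L_\mu$ \cite[Corollaries 6.28, 11.22 and 11.31]{Is76}. The characters of $L$ over $\mu$ therefore correspond to the characters $\phi\in\Irr(H_\mu)$, and they have defect $d(\mu)+d(\phi)$. Those with $d(\phi)=0$ match the triples of type (II).

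Characters with $d(\phi)=1$ occur only over $H$-orbits which contain a $U$-fixed character. By Sylow's theorem, the $U$-fixed characters in such an orbit form a single $B$-orbit. Let $\mu$ be one of them. By Brauer's theory of groups with a Sylow subgroup of order $p$ \cite{Br42}, the number of $\phi\in\Irr(H_\mu)$ of defect $1$ is $|\Irr(B_\mu)|$. This is the number of characters of $N_L(S)$ over $\mu$, all of which have defect $d(\mu)+1$.

An irreducible character of $S$ lies over a $U$-fixed $\mu$ exactly when it is not induced from $Q$. By the first paragraph, these characters of $L$ match the triples of type (I). Now apply Theorem \ref{t:formula}.
\end{proof}

\subsection{Series of characters}
Suppose that $S$ is non-abelian and has a unique abelian subgroup $A$ of index $p$. Put $W=\Aut_\F(A)$. The proof above writes $\Irr(\F,0)$ as a disjoint union of series of two kinds.
\begin{itemize}
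\item[(1)] Each $W$-orbit of characters $s\in\Irr(A)$ gives a series indexed by $\Irr(W_s)$. The member indexed by $\phi$ has defect $v_p(|A|)+d(\phi)$.
\item[(2)] Let $E$ be a non-abelian pearl, and put $H=\Out_\F(E)$. Each $H$-orbit of characters $\lambda\in\Irr(Z(S))$ which are non-trivial on $[E,E]$ gives a series indexed by $\Irr(H_\lambda/O^{p'}(H))$. Its members have defect $v_p(|Z(S)|)+1$.
\end{itemize}
This has the shape of the decomposition into Lusztig series used for spetses in \cite{Se19,KMS}, with $\Irr(A)$ as the dual torus. Here, however, $W$ need not be a reflection group.

\begin{example}
Let $p$ be odd, let $r$ be a prime power with $v_p(r-1)=a\ge1$, and let $\F$ be the $p$-fusion system of $\GL_p(r)$. Then $A=(C_{p^a})^p$ and $W$ is the symmetric group of degree $p$. There is one class of pearls, with outer automorphism group $\SL_2(p)$ and centre $C_{p^a}$. The series of the second kind contain $(p-1)p^{a-1}$ characters in all, each of defect $a+1$. This is the number of cuspidal characters attached to regular $p$-elements of a Coxeter torus.
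\end{example}

\begin{example}
For the three exotic systems on $7^{1+2}_+$ found in \cite{RV04}, the group $S$ is a base and the pearls are abelian. So $\m(\F,0,d)=|\Irr^d(S\rtimes\Out_\F(S))|$. The non-zero values are as follows.
\[
\begin{array}{|c|c|c|}\hline
\Out_\F(S)&\m(\F,0,3)&\m(\F,0,2)\\\hline
C_6\wr C_2&35&6\\\hline
D_{16}\times C_3&25&8\\\hline
SD_{32}\times C_3&35&7\\\hline
\end{array}
\]
\end{example}

Our cancellation uses each character of $S$ at most once. It does not apply when one character is induced from several essential subgroups whose contributions do not vanish separately, as happens for groups of Lie type of large rank in characteristic $p$. Conjecture \ref{c:pos} in full would need a further argument for such systems.

\begin{thebibliography}{KLLS25}

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

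\bibitem[Br42]{Br42} R. Brauer, \emph{On groups whose order contains a prime number to the first power I}, Amer. J. Math. 64 (1942).

\bibitem[CP10]{CP10} M. Clelland and C. Parker, \emph{Two families of exotic fusion systems}, J. Algebra 323 (2010).

\bibitem[COS17]{COS17} D. Craven, B. Oliver and J. Semeraro, \emph{Reduced fusion systems over $p$-groups with abelian subgroup of index $p$: II}, Adv. Math. 322 (2017).

\bibitem[DRV07]{DRV07} A. D\'iaz, A. Ruiz and A. Viruel, \emph{All $p$-local finite groups of rank two for odd prime $p$}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[Gr18]{Gr18} V. Grazian, \emph{Fusion systems containing pearls}, J. Algebra 510 (2018).

\bibitem[GP25]{GP25} V. Grazian and C. Parker, \emph{Saturated fusion systems on $p$-groups of maximal class}, Mem. Amer. Math. Soc. 307 (2025).

\bibitem[Is76]{Is76} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

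\bibitem[KLLS19]{KLLS19} R. Kessar, M. Linckelmann, J. Lynd and J. Semeraro, \emph{Weight conjectures for fusion systems}, Adv. Math. 357 (2019); arXiv:1810.01453.

\bibitem[KLLS25]{KLLS25} R. Kessar, M. Linckelmann, J. Lynd and J. Semeraro, \emph{Weight conjectures for fusion systems on an extraspecial group}, arXiv:2505.04840.

\bibitem[KMS]{KMS} R. Kessar, G. Malle and J. Semeraro, \emph{Weight conjectures for $\ell$-compact groups and spetses}, arXiv:2008.07213.

\bibitem[KSST]{KSST} R. Kessar, J. Semeraro, P. Serwene and \.I. Tuvay, \emph{Weight conjectures for Parker--Semeraro fusion systems}, arXiv:2407.07211.

\bibitem[KR89]{KR89} R. Kn\"orr and G. R. Robinson, \emph{Some remarks on a conjecture of Alperin}, J. London Math. Soc. 39 (1989).

\bibitem[Mc67]{Mc67} J. McLaughlin, \emph{Some groups generated by transvections}, Arch. Math. 18 (1967).

\bibitem[Ol14]{Ol14} B. Oliver, \emph{Simple fusion systems over $p$-groups with abelian subgroup of index $p$: I}, J. Algebra 398 (2014).

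\bibitem[OR20]{OR20} B. Oliver and A. Ruiz, \emph{Reduced fusion systems over $p$-groups with abelian subgroup of index $p$: III}, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020).

\bibitem[OU96]{OU96} J. B. Olsson and K. Uno, \emph{Dade's conjecture for general linear groups in the defining characteristic}, Proc. London Math. Soc. 72 (1996).

\bibitem[Op26]{Op26} OpenAI, \emph{The blockwise Alperin weight conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem[PS18]{PS18} C. Parker and J. Semeraro, \emph{Fusion systems over a Sylow $p$-subgroup of $G_2(p)$}, Math. Z. 289 (2018).

\bibitem[PSt15]{PSt15} C. Parker and G. Stroth, \emph{A family of fusion systems related to the groups $\mathrm{Sp}_4(p^a)$ and $G_2(p^a)$}, Arch. Math. 104 (2015).

\bibitem[Ro96]{Ro96} G. R. Robinson, \emph{Local structure, vertices and Alperin's conjecture}, Proc. London Math. Soc. 72 (1996).

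\bibitem[RV04]{RV04} A. Ruiz and A. Viruel, \emph{The classification of $p$-local finite groups over the extraspecial group of order $p^3$ and exponent $p$}, Math. Z. 248 (2004).

\bibitem[Se19]{Se19} J. Semeraro, \emph{A $2$-compact group as a spets}, arXiv preprint, June 2019.

\end{thebibliography}
\end{document}
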